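\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\paragraph{#1}}{\par\medskip}

\title{Simply connected $3$-folds with $K^3=2$, $\chi=-1$,\\ and spin surfaces with $K^2=8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth minimal $3$-fold of general type has $K^3\ge2$ and $\chi(\Oh)\le-1$. We construct a simply connected one attaining both bounds, as a dihedral quotient of a double symmetric determinantal variety. Its general canonical divisor is a simply connected spin surface with $K^2=8$ and $p_g=2$, which has the least second Betti number among simply connected spin surfaces of general type with nonzero signature. We also obtain surfaces of this kind with ample canonical class, as triple coverings of K3 surfaces.
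\end{abstract}

\section{Introduction}
We work over $\CC$. Let $X$ be a smooth projective $3$-fold which is minimal of general type, so that $K_X$ is nef and big. The Riemann--Roch formula
\begin{equation}\label{eq!RR}
\chi(X,2K_X)=\tfrac12K_X^3-3\chi(\Oh_X)
\end{equation}
shows that $K_X^3$ is even, and Miyaoka's inequality $K_X^3\le-72\chi(\Oh_X)$ \cite{Mi} shows that $\chi(\Oh_X)$ is negative. The geography of these $3$-folds therefore starts at
\[K_X^3=2,\qquad\chi(\Oh_X)=-1,\]
as that of surfaces starts at the Godeaux invariants $K^2=\chi=1$. We ask whether this first point is attained by a simply connected variety. For surfaces, the question was answered by Barlow \cite{Ba}.

Our starting point is the double covering $W\subset\PP(1^{15},2^5)$ of the hypersurface of singular symmetric $5\times5$ matrices, which is described in Section~\ref{sec!cover}. In Section~\ref{sec!matrix} we write down smooth complete intersections
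\[\widetilde S\subset Y\subset W\subset\PP(1^{15},2^5)\]
of dimensions $2$ and $3$, on which the dihedral group of order $10$ acts. Passing to the quotient gives

\begin{mainthm}\label{thm!main}
There is a simply connected smooth projective minimal $3$-fold $X$ of general type with
\[K_X^3=2,\qquad p_g(X)=2,\qquad h^1(\Oh_X)=h^2(\Oh_X)=0.\]
In particular, $\chi(\Oh_X)=-1$.
\end{mainthm}

The proof occupies Section~\ref{sec!quotient}. The theorem supplies the missing point on the line of smallest volume.

\begin{cor}\label{cor!line}
A simply connected smooth minimal $3$-fold of general type with $K^3=2$ and $\chi(\Oh)=\chi$ exists if and only if $\chi=-1$, $-2$ or $-3$.
\end{cor}

A surface is \emph{spin} if its canonical class is divisible by $2$. By adjunction this holds for any smooth canonical divisor of $X$, and Section~\ref{sec!spin} treats the resulting case of the geography problem for spin surfaces.

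\begin{thm}\label{thm!spin}
\begin{enumerate}
\item[(I)] The general member of $|K_X|$ is a smooth simply connected spin surface of general type with $K^2=8$, $p_g=2$.
\item[(II)] There are simply connected spin surfaces with $K^2=8$, $p_g=2$ and ample canonical class.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor!spin}
The least second Betti number of a simply connected spin surface of general type with nonzero signature is $26$. The topological manifold $K3\,\#\,2(S^2\times S^2)$ has a smooth structure carrying a K\"ahler--Einstein metric.
\end{cor}

The geography of smooth minimal $3$-folds was studied by Hunt \cite{Hunt}. If the fundamental group is unrestricted then our invariants are easy to reach: following Godeaux, divide an invariant complete intersection of type $(2,5)$ in $\PP^5$ by $\ZZ/5$, acting with weights $(0,0,1,2,3,4)$. We know of no earlier simply connected example with $\chi(\Oh)=-1$. The idea of removing the fundamental group by a dihedral action on a double symmetric determinantal quintic is Barlow's \cite{Ba}, and builds on work of Catanese \cite{Cat}. Higher dimensional linear sections of $W$ were studied by Hosono and Takagi \cite{HT} and by Ottem and Rennemo \cite{OR}. The invariant sections that we need are far from general, so their smoothness has to be proved directly.

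Persson, Peters and Xiao \cite{PPX} took up the problem of finding the Chern numbers of simply connected spin surfaces, and filled in large sectors of the plane. On the first line $K^2=8$, Rokhlin's theorem and Noether's inequality leave $\chi(\Oh)=1,3,5,7$. The last two values are attained by weighted complete intersections of type $(6,6)$ in $\PP(1,1,2,3,3)$ (see \cite{CLP}) and of degree $10$ in $\PP(1,1,1,5)$. Theorem~\ref{thm!spin} settles $\chi=3$. The case $\chi=1$ is Hirzebruch's problem on simply connected fake quadrics, about which we say nothing.

\section{Double coverings of symmetric determinantal quintics}\label{sec!cover}
Here we collect the properties of $W$ that are used later. The construction comes from \cite{Cat}, \cite{HT}, \cite{OR}. We give proofs because we must apply it to special subvarieties.

Let $\PP^{14}$ be the projective space of symmetric $5\times5$ matrices $M$. The loci of rank $\le4$, $\le3$, $\le2$ have codimension $1$, $3$, $6$ respectively. At a matrix $M$ of rank $r$, the normal space to the rank $r$ stratum is $\Sym^2(\ker M)^\vee$. Let $z$ be a column vector of five variables of weight $2$, and define $W\subset\PP(1^{15},2^5)$ by
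\begin{equation}\label{eq!W}
Mz=0,\qquad z\,{}^tz=\adj M.
\end{equation}
Forgetting $z$ gives a finite morphism $\pi\colon W\to\PP^{14}$. A matrix of rank $4$ has two preimages $(M,\pm z)$, where $z$ spans $\ker M$. A matrix of rank $\le3$ has the single preimage $(M,0)$.

We call a smooth locally closed subvariety $U\subset\PP^{14}$ \emph{transverse} if it contains no matrix of rank $\le2$, and meets the strata of rank $3$ and $4$ transversally. The second condition means that for each singular $M\in U$, restriction of quadratic forms maps the affine tangent space of $U$ at $M$ onto $\Sym^2(\ker M)^\vee$. Write
\[Z_U=U\cap(\det M=0),\qquad W_U=\pi^{-1}(U).\]

\begin{lemma}\label{lem!local}
If $U$ is transverse then $W_U$ is smooth, $Z_U$ is normal, and the double covering $W_U\to Z_U$ is \'etale in codimension $1$. Moreover $\pi_*\Oh_{W_U}=\Oh_{Z_U}\oplus\sM$, where
\begin{equation}\label{eq!res}
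0\to\Oh_U(-3)^{\oplus5}\xrightarrow{\ M\ }\Oh_U(-2)^{\oplus5}\to\sM\to0
\end{equation}
is exact.
\end{lemma}

\begin{pf}
Work in an analytic neighbourhood of a matrix of rank $3$ or $4$. Completing the square, we may write
\[M={}^tP\begin{pmatrix}I_3&0\\0&N\end{pmatrix}P,\qquad N=\begin{pmatrix}a&b\\b&c\end{pmatrix},\]
with $P$ holomorphic and invertible. Substitute $z=(\det P)P^{-1}z'$. Equations (\ref{eq!W}) then say that $z'={}^t(0,0,0,u,v)$ and
\[u^2=c,\qquad uv=-b,\qquad v^2=a.\]
At a point of rank $3$, transversality means that $a,b,c$ are part of a coordinate system on $U$. Up to a smooth factor, $W_U\to Z_U$ is then the quotient $\CC^2\to\CC^2/{\pm1}$. At a point of rank $4$, transversality means that $Z_U=(ac=b^2)$ is smooth. One of $a,c$ is a unit there, so the covering is \'etale. In both cases the functions that are even in $u,v$ form $\Oh_{Z_U}$, and the odd ones form the module with generators $u,v$ and relations $N\,{}^t(u,v)=0$. This gives (\ref{eq!res}).
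\end{pf}

The normal form also shows that transversality at a point of rank $3$ implies transversality at all nearby points, and persists under small deformations of $U$. Thus being transverse is an open condition in a family of smooth projective subvarieties.

\begin{prop}\label{prop!Y}
Let $\PP^5\subset\PP^{14}$ be a linear subspace, and let $Q\subset\PP^5$ be a smooth quadric which is transverse. Then $Y=W_Q$ is a smooth, connected and simply connected $3$-fold with
\[K_Y=\Oh_Y(1),\qquad K_Y^3=20,\qquad h^1(\Oh_Y)=h^2(\Oh_Y)=0,\]
and $H^0(Y,\Oh_Y(1))$ is the space of linear forms on $\PP^5$.
\end{prop}

\begin{pf}
The $3$-fold $Z_Q\subset\PP^5$ is a complete intersection of type $(2,5)$, so it has degree $10$ and canonical sheaf $\Oh(1)$. Lemma~\ref{lem!local} gives smoothness of $Y$ and the values of $K_Y$ and $K_Y^3$. The sheaves $\Oh_Q(k)$ have no cohomology in degrees $1,2,3$, so (\ref{eq!res}) yields
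\[H^0(\sM(1))=H^1(\sM)=H^2(\sM)=0.\]
The statements on cohomology follow.

The pairs $(\PP^5,Q)$ satisfying the hypothesis form an open subset of a projective bundle over a Grassmannian. Over this connected base the $3$-folds $W_Q$ form a smooth projective family, so they are all diffeomorphic. We may therefore assume that $\PP^5$ is general. It is then itself transverse, by Bertini's theorem and because the matrices of rank $\le2$ have codimension $6$.

Now $F=W_{\PP^5}$ is a smooth $4$-fold with $K_F=\Oh_F(-1)$; it is the Fano $4$-fold of \cite{OR}. To see that it is connected, note that the normal hypersurface $Z_{\PP^5}$ is irreducible, so every component of $F$ maps onto it. It contains a matrix of rank $3$, and this has only one preimage. Smooth Fano varieties are simply connected (see \cite{De}), and $Y$ is a smooth ample divisor in $F$. Hence $Y$ is connected and simply connected by the Lefschetz theorem.
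\end{pf}

\section{Matrices with dihedral symmetry}\label{sec!matrix}
The aim of this section is to find a transverse quadric with the symmetry of a pentagon. We first study a linear space of matrices, and then cut it down by two invariant equations.

\subsection{The linear space}
Index rows and columns by $\ZZ/5$, and let $\PP^6\subset\PP^{14}$ consist of the matrices
\begin{equation}\label{eq!M}
M=\begin{pmatrix}
d_0&y_1&y_2&y_2&y_1\\
y_1&d_1&y_1&y_2&y_2\\
y_2&y_1&d_2&y_1&y_2\\
y_2&y_2&y_1&d_3&y_1\\
y_1&y_2&y_2&y_1&d_4
\end{pmatrix}.
\end{equation}
Write $\Sigma\subset\PP^6$ for the locus of rank $\le2$. Since the diagonal is free, transversality here is a variant of the strong Arnold property of \cite{CdV}.

\begin{lemma}\label{lem!P6}
\begin{enumerate}
\item[(1)] $\dim\Sigma\le1$.
\item[(2)] $\PP^6\setminus\Sigma$ is transverse.
\end{enumerate}
\end{lemma}

\begin{pf}
On the hyperplane $y_1=y_2=y$ we write
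\begin{equation}\label{eq!J}
M=\diag(\delta_0,\dots,\delta_4)+yJ,\qquad\delta_i=d_i-y,
\end{equation}
where all entries of $J$ are $1$.

(1) Let $M\in\Sigma$. If $y_1=y_2=0$ then at most two of the $d_i$ are nonzero, so $M$ lies on one of ten lines.

If $y_1=y_2\ne0$ then $\diag(\delta_i)$ has rank $\le3$, so some $\delta_k$ is zero. Subtracting row $k$ from the other rows shows that the rank of $M$ is one more than the number of nonzero $\delta_i$. Hence at most one $\delta_i$ is nonzero, and $M$ lies on one of five lines.

Suppose that $y_1\ne y_2$. The minor with rows $1,2$ and columns $3,4$ is $y_2(y_2-y_1)$, and the minor with rows $1,3$ and columns $2,4$ is $y_1(y_1-y_2)$. One of these is nonzero. Adjoining row $0$ and column $0$ to it gives a $3\times3$ minor whose vanishing determines $d_0$ in terms of $y_1,y_2$. By cyclic symmetry the same holds for every $d_i$. So this part of $\Sigma$ maps injectively to $\PP^1$ by $(y_1:y_2)$.

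(2) If $M$ has rank $4$, then some diagonal quadratic form is nonzero on the line $\ker M$, as required.

Suppose that $M$ has rank $3$ and transversality fails. Then a nonzero element of $\Sym^2(\ker M)$ is annihilated by all matrices of the form (\ref{eq!M}). As $\ker M$ has dimension $2$, this element is a product of two nonzero vectors $u,v\in\ker M$. Thus
\begin{equation}\label{eq!uv}
{}^tuNv=0\quad\text{for all $N$ of the form (\ref{eq!M}).}
\end{equation}
Taking $N$ diagonal, we see that $u$ and $v$ have disjoint supports.

If $y_1=y_2=0$, then $\ker M$ is spanned by two coordinate vectors $e_i,e_j$. Up to order and scalars these are $u$ and $v$, and (\ref{eq!uv}) says that the $(i,j)$ entry of (\ref{eq!M}) is identically zero, which is false.

Hence $(y_1,y_2)\ne(0,0)$, and no column of $M$ vanishes. Both supports therefore have at least two elements, and we may assume that $u$ has support $\{i,j\}$. In the other three rows, columns $i$ and $j$ of $M$ have entries
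\[(y_1,y_2),\qquad(y_2,y_1),\qquad(y_k,y_k)\]
in some order, where $k=1$ or $2$. These three vectors are all orthogonal to $(u_i,u_j)$, so $y_1^2=y_2^2$ and $y_k(y_1-y_2)=0$. It follows that $y_1=y_2=y\ne0$.

In the notation (\ref{eq!J}), the equation $Mu=0$ now reads
\[\delta_lu_l+y(u_0+\dots+u_4)=0\quad\text{for all }l.\]
Taking $l$ outside the support of $u$ gives $u_0+\dots+u_4=0$, and then $\delta_l=0$ for all $l$ in the support. The same argument applies to $v$. Thus at least four $\delta_l$ vanish, and $M$ has rank $\le2$. This is a contradiction.
\end{pf}

\subsection{The invariant quadric}
Choose a general linear form $\ell(y_1,y_2)$ and a general quadratic form $q(y_1,y_2)$. Define $Q\subset\PP^5\subset\PP^6$ by
\begin{equation}\label{eq!Q}
\PP^5\colon\ \sum_{i=0}^4d_i=\ell(y_1,y_2),\qquad\quad Q\colon\ \sum_{i=0}^4d_i^2=q(y_1,y_2).
\end{equation}
For general $c\in\CC$, let $Q_c=Q\cap(y_2=cy_1)$.

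\begin{prop}\label{prop!Q}
Both $Q$ and $Q_c$ are smooth and transverse.
\end{prop}

\begin{pf}
We are cutting $\PP^6$ successively by general members of the linear systems
\[\Big\langle\sum d_i,\ y_1,\ y_2\Big\rangle,\qquad\Big\langle\sum d_i^2,\ y_1^2,\ y_1y_2,\ y_2^2\Big\rangle,\qquad\langle y_1,y_2\rangle.\]
At each step the base locus lies in the space $\Pi\cong\PP^3$ of diagonal matrices of trace zero.

First we show that $Q$ avoids $\Sigma$. The set $\Sigma\cap\Pi$ consists of the ten points obtained by permuting the entries of $\diag(1,-1,0,0,0)$, and none of them lies on $Q$. By Lemma~\ref{lem!P6}(1), $\PP^5$ meets $\Sigma\setminus\Pi$ in a finite set. At these points $(y_1,y_2)\ne(0,0)$, so a general $Q$ avoids them too.

Away from $\Pi$, the proposition now follows from Lemma~\ref{lem!P6}(2) and Bertini's theorem, applied to $\PP^6\setminus\Sigma$ and to its smooth strata of rank $3$ and $4$.

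Finally let $M=\diag(d_0,\dots,d_4)\in Q\cap\Pi$, and put $I=\{i:d_i=0\}$. Then $|I|\le2$, and $\ker M$ is spanned by the $e_i$ with $i\in I$. The affine tangent space of $Q$ at $M$ is given by
\[\sum\dot d_i=\ell(\dot y_1,\dot y_2),\qquad\sum d_i\dot d_i=0.\]
The nonzero $d_i$ add up to $0$, so two of them are distinct, and we can solve these equations for the two corresponding $\dot d_i$. Hence $Q$ and $Q_c$ are smooth at $M$. On the tangent space of $Q_c$, the coordinates $\dot y_1$ and $\dot d_i$ for $i\in I$ are arbitrary, while $\dot y_2=c\dot y_1$ with $c\ne0$. The $I\times I$ block of a symmetric matrix has at most one off-diagonal entry up to symmetry, so this block takes every value. This is transversality for $Q_c$, and it implies transversality for $Q$.
\end{pf}

\begin{rmk}\rm
The space $\PP^5$ of (\ref{eq!Q}) is not transverse, since it contains $\Sigma\cap\Pi$. This is the reason that Proposition~\ref{prop!Y} makes a hypothesis on $Q$ alone.
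\end{rmk}

\section{The dihedral quotient}\label{sec!quotient}
From now on $Q$ is the quadric (\ref{eq!Q}) and $Y=W_Q$. We describe a group action on $Y$, find its fixed points, and deduce Main Theorem~\ref{thm!main}.

Define $\al$ and $\be$ by
\begin{align*}
\al\colon&\quad d_i\mapsto d_{i+1},\quad y_k\mapsto y_k,\quad z_i\mapsto z_{i+1},\\
\be\colon&\quad d_i\mapsto d_{-i},\quad\ y_k\mapsto y_k,\quad z_i\mapsto-z_{-i}.
\end{align*}
Each conjugates $M$ by a permutation matrix, and applies the same permutation to $z$ up to sign. So they preserve (\ref{eq!W}) and (\ref{eq!Q}), and generate a dihedral group $G$ of order $10$ acting on $Y$. The minus sign selects one of the two lifts of the reflection to the double covering. As in \cite{Ba}, this choice is essential.

\begin{lemma}\label{lem!K}
The isomorphism $K_Y\cong\Oh_Y(1)$ is $G$-equivariant, where $G$ acts on $\Oh_Y(1)$ through the above linear action on the $d_i$ and $y_k$. In particular, $H^0(Y,K_Y)^G$ has basis $y_1,y_2$.
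\end{lemma}

\begin{pf}
The isomorphism sends a local section $f$ of $\Oh(1)$ on $\PP^5$ to
\[\pi^*\Res\frac{f\,\Omega}{\big(\sum d_i^2-q\big)\det M},\]
where $\Omega$ is the standard generator of $\omega_{\PP^5}(6)$. Both factors in the denominator are invariant. The group acts on $\Omega$ by the determinant of its action on the linear forms of $\PP^5$. This is trivial, because $\al$ and $\be$ are even permutations of the $d_i$ and fix the equation of $\PP^5\subset\PP^6$. The invariant linear forms are spanned by $y_1$, $y_2$ and $\sum d_i=\ell(y_1,y_2)$, so the last statement follows from Proposition~\ref{prop!Y}.
\end{pf}

\begin{prop}\label{prop!fixed}
The subgroup $\langle\al\rangle$ acts freely on $Y$. The fixed locus $\Gamma$ of $\be$ is a nonempty smooth curve, along which $\be$ has eigenvalues $(1,-1,-1)$ on the tangent spaces of $Y$.
\end{prop}

\begin{pf}
\emph{Step (1) The rotation.} A fixed point of $\al$ lies over a singular matrix $M\in Q$ which is an eigenvector of $\al$. If the eigenvalue is a nontrivial fifth root of unity, then $M$ is diagonal with all five diagonal entries nonzero, which is impossible. If the eigenvalue is $1$, then every $d_i$ equals $\ell/5$, and $M$ is circulant with
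\[\det M=\prod_{\zeta^5=1}\Big(\tfrac15\ell+(\zeta+\zeta^{-1})y_1+(\zeta^2+\zeta^{-2})y_2\Big).\]
For general $\ell$ this binary quintic is nonzero. For general $q$ it has no root in common with the restriction $\frac15\ell^2-q$ of the equation of $Q$. So $\al$ has no fixed points, and since it has prime order, $\langle\al\rangle$ acts freely.\vspace{0.3cm}

\noindent\emph{Step (2) The negative eigenspace of the reflection.} A fixed point of $\be$ lies over a matrix with $\be M=\pm M$. If $\be M=-M$ then
\[M=\diag(0,d_1,d_2,-d_2,-d_1),\]
and the equation of $Q$ gives $d_1^2+d_2^2=0$. Thus $M$ has rank $4$, and $z={}^t(z_0,0,0,0,0)$ with $z_0\ne0$. Since $z$ has weight $2$, we have
\[\be(M,z)=(-M,-z)=(M,-z)\ne(M,z)\]
in $\PP(1^{15},2^5)$. So there are no fixed points of this kind.\vspace{0.3cm}

\noindent\emph{Step (3) The positive eigenspace.} If $\be M=M$, then $(M,z)$ is fixed exactly when $z$ lies in the plane
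\[V_-=\{z\in\CC^5:z_{-i}=-z_i\text{ for all }i\}.\]
The matrices with $\be M=M$ form a $\PP^3\subset\PP^5$, and each of them preserves $V_-$. In this $\PP^3$, choose $M$ satisfying the equation of $Q$ and the equation $\det(M|_{V_-})=0$. If $M$ has rank $4$ then $z\in\ker M\subset V_-$, and if $M$ has rank $3$ then $z=0$. In either case we get a fixed point, so $\Gamma\ne\emptyset$.

By Step (2), every point of $\Gamma$ has $\be M=M$. Thus $\be$ acts trivially on the fibre of $\Oh_Y(1)$ there, and by Lemma~\ref{lem!K} it has determinant $1$ on the tangent space. Since $\be$ is a nontrivial involution of the connected manifold $Y$, its eigenvalues are $(1,-1,-1)$. Linearising the action shows that $\Gamma$ is a smooth curve.
\end{pf}

\begin{pf}[Proof of main theorem]
The five involutions of $G$ are conjugate to $\be$, and their fixed curves are the translates of $\Gamma$. These five curves are disjoint, because the product of two distinct involutions generates $\langle\al\rangle$. Let $\sigma\colon\widehat Y\to Y$ be the blowup of their union, with exceptional divisor $E$, and let
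\[\rho\colon\widehat Y\to X=\widehat Y/G\]
be the quotient. By Proposition~\ref{prop!fixed}, $G$ acts freely outside $E$, and the stabiliser of a point of $E$ has order $2$ and acts as a reflection in $E$. Hence $X$ is a smooth projective $3$-fold. The blowup and ramification formulas give
\[\sigma^*K_Y+E=K_{\widehat Y}=\rho^*K_X+E.\]
Thus $\rho^*K_X=\sigma^*K_Y$, so $K_X$ is nef and big with $K_X^3=20/10=2$.

Next, $H^i(X,\Oh_X)=H^i(Y,\Oh_Y)^G$. This vanishes for $i=1,2$ by Proposition~\ref{prop!Y}. For $i=3$ it is dual to $H^0(Y,K_Y)^G$, which has dimension $2$ by Lemma~\ref{lem!K}.

Finally we use Armstrong's theorem \cite{Ar}: if a finite group acts on a simply connected manifold, the fundamental group of the orbit space is the quotient of the group by the subgroup generated by the elements having fixed points. The blowup $\widehat Y$ is simply connected by Proposition~\ref{prop!Y}. The involutions generate $G$, and each has fixed points on $\widehat Y$. Therefore $X$ is simply connected.
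\end{pf}

\begin{pf}[Proof of Corollary \ref{cor!line}]
We have $\chi\le-1$ by Miyaoka's inequality. Hu \cite{Hu} proved that a Gorenstein minimal $3$-fold of general type satisfies $K^3\ge\frac43\chi(\omega)-2$, where $\chi(\omega)=-\chi(\Oh)$. For $K^3=2$ this gives $\chi\ge-3$. The general weighted complete intersections
\[X_{6,6}\subset\PP(1,1,1,2,3,3),\qquad X_{10}\subset\PP(1,1,1,1,5)\]
are smooth and simply connected, with $K=\Oh(1)$, $K^3=2$ and $\chi=-2$, $-3$ respectively. The value $\chi=-1$ is Main Theorem~\ref{thm!main}.
\end{pf}

\begin{rmk}\rm
The canonical class of $X$ is nef but not ample. The canonical model is $Y/G$, which has a smooth curve of transverse $A_1$ singularities.
\end{rmk}

\section{Spin surfaces with $K^2=8$ and $p_g=2$}\label{sec!spin}
We now prove Theorem~\ref{thm!spin}. The canonical divisors of $X$ contain $(-2)$-curves, so part (II) needs a separate construction.

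\subsection{The canonical pencil}
\begin{pf}[Proof of Theorem \ref{thm!spin}(I)]
Let $\widetilde S=W_{Q_c}=Y\cap(y_2=cy_1)$. This surface is smooth by Proposition~\ref{prop!Q} and Lemma~\ref{lem!local}. It is an ample divisor in $Y$, so it is simply connected and meets $\Gamma$.

At a point of $\widetilde S\cap\Gamma$ we have $\be M=M$, so there is a $\be$-invariant linear form $f$ which is nonzero there. The local equation $(y_2-cy_1)/f$ of $\widetilde S$ is then $\be$-invariant. Hence the tangent plane of $\widetilde S$ is the $(-1)$-eigenspace of $\be$, and $\widetilde S$ meets $\Gamma$ transversally. Thus $\sigma^{-1}(\widetilde S)$ is the blowup of $\widetilde S$ in finitely many points, and the stabilisers act on it as reflections in the exceptional curves. The quotient
\[S=\sigma^{-1}(\widetilde S)/G\subset X\]
is therefore smooth, and it is simply connected by Armstrong's theorem. By Lemma~\ref{lem!K} it is the general member of $|K_X|$.

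Adjunction gives $K_S=2K_X|_S$. So $S$ is spin, $K_S$ is nef, and $K_S^2=4K_X^3=8$. By Serre duality and (\ref{eq!RR}),
\[\chi(\Oh_S)=\chi(\Oh_X)-\chi(X,-K_X)=\chi(\Oh_X)+\chi(X,2K_X)=3.\]
Since $S$ is regular, $p_g(S)=2$.
\end{pf}

\subsection{Triple coverings of K3 surfaces}
For part (II) we use a cyclic triple covering of a K3 surface, branched in a smooth curve and some $A_2$ points. Coverings of this type and their numerical invariants are studied by Garbagnati and Penegini \cite{GP}. What we need in addition is control of the fundamental group.

\begin{lemma}\label{lem!K3}
There is a K3 surface $T$ whose singularities are seven $A_2$ points, with a Weil divisor $D$ and a smooth ample curve $C$ in the smooth locus $T^\circ$, such that
\begin{enumerate}
\item[(1)] $C\sim3D$ and $C^2=6$;
\item[(2)] $D$ generates the local class group at each singular point;
\item[(3)] $T^\circ$ is simply connected.
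\end{enumerate}
\end{lemma}

\begin{pf}
Let $N_0=\ZZ B\oplus A_2^{\oplus7}$, where $B^2=6$ and the $i$th copy of $A_2$ has basis $E_i,F_i$ with $E_i^2=F_i^2=-2$, $E_iF_i=1$. The vector
\[D=\tfrac13\Big(B+\sum_{i=1}^7(E_i+2F_i)\Big)\]
satisfies $DB=2$, $DE_i=0$, $DF_i=-1$ and $D^2=-4$. Hence $N=N_0+\ZZ D$ is an even lattice of signature $(1,14)$. Its discriminant group has order $2\cdot3^6$, and so is generated by at most $6$ elements.

By \cite{Ni}, Corollary 1.12.3, an even lattice of signature $(1,r-1)$ with $r\le20$ embeds primitively in the K3 lattice if its discriminant group is generated by fewer than $22-r$ elements. This applies to $N$. By surjectivity of the period map, there is a smooth K3 surface $\widetilde T$ with $\Pic\widetilde T\cong N$.

The orthogonal complement of $B$ in $N$ is exactly $A_2^{\oplus7}$, because $BN_0=6\ZZ$ and $BD=2$. After applying reflections in $(-2)$-classes and possibly $-1$, we may assume that $B$ is nef, and that the $E_i$, $F_i$ are the classes of the irreducible curves orthogonal to $B$. Contracting these curves gives $T$, on which $B$ is ample.

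A nef and big divisor on a smooth K3 surface is base point free unless it has degree $1$ on some elliptic curve \cite{SD}. Here $BN=2\ZZ$, so $|B|$ is free. We take $C$ to be a general member, and then (1) holds on $T$. The local class group at an $A_2$ point is $A_2^\vee/A_2\cong\ZZ/3$, and the intersection numbers $(0,-1)$ of $D$ with $E_i,F_i$ represent a nonzero element. This is (2).

For (3), we have
\[H_1(T^\circ,\ZZ)=\operatorname{coker}\big(H^2(\widetilde T,\ZZ)\to(A_2^{\oplus7})^\vee\big)=0,\]
because $A_2^{\oplus7}$ is primitive in the unimodular lattice $H^2(\widetilde T,\ZZ)$. By the orbifold Bogomolov decomposition \cite{Cam}, either $\pi_1(T^\circ)$ is finite, or $T$ has a finite covering by a complex torus which is \'etale over $T^\circ$. The orbifold Euler number of $T$ is
\[24-7\big(3-\tfrac13\big)=\tfrac{16}3\ne0,\]
so $\pi_1(T^\circ)$ has some finite order $m$. The corresponding covering of $T$ is a K3 surface with at worst $A_2$ points, and its orbifold Euler number $16m/3$ is at most $24$. Thus $m\le4$, so $\pi_1(T^\circ)$ is abelian and therefore trivial.
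\end{pf}

\begin{pf}[Proof of Theorem \ref{thm!spin}(II)]
Let $f\colon S\to T$ be the cyclic triple covering defined by $C\sim3D$. Over $T^\circ$ it is branched only along $C$. Over each singular point it is $\CC^2\to\CC^2/(\ZZ/3)$, by Lemma~\ref{lem!K3}(2). Hence $S$ is smooth. Writing $f^*C=3R$, we find that $R$ is ample and
\[K_S=2R,\qquad R^2=2,\qquad K_S^2=8.\]
The curve $C$ has genus $4$, and $T$ has topological Euler number $10$. So $e(S)=3\cdot10-2(-6+7)=28$, and Noether's formula gives $\chi(\Oh_S)=3$.

It remains to prove that $\pi_1(S)$ is trivial, which also gives $p_g(S)=2$. Let $S'$ be the universal covering of $S$. Since $R$ is ample, $\pi_1(R)\to\pi_1(S)$ is surjective, so the preimage $R'\subset S'$ of $R$ is connected. A generator $g$ of the Galois group of $f$ fixes $R$ pointwise. It therefore has a unique lift $g'$ to $S'$ which fixes $R'$ pointwise. By uniqueness, $g'$ has order $3$ and commutes with $\pi_1(S)$.

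Now $T$ is the quotient of $S'$ by $\pi_1(S)\times\langle g'\rangle$. A point of $S'$ over $T^\circ$ has stabiliser $\langle g'\rangle$ if it lies on $R'$, and trivial stabiliser otherwise. Thus $S'/\langle g'\rangle\to T$ restricts to a connected unramified covering of $T^\circ$ with group $\pi_1(S)$. By Lemma~\ref{lem!K3}(3), this group is trivial.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor!spin}]
A simply connected spin surface of general type has even intersection form. It is therefore minimal, with $K^2=8k$ for some $k\ge1$. Its signature is $8(k-\chi)$, which is divisible by $16$ by Rokhlin's theorem, and $b_2=12\chi-8k-2$.

If the signature is negative, then $\chi\ge k+2$ and $b_2\ge4k+22\ge26$. If it is positive, then $k\ge\chi+2$, and the inequality $K^2\le9\chi$ gives $\chi\ge16$ and $b_2\ge3\chi-2\ge46$.

The surfaces of Theorem~\ref{thm!spin} have $b_2=26$ and signature $-16$. Their intersection form is even and indefinite, so it is that of $K3\,\#\,2(S^2\times S^2)$, and they are homeomorphic to this manifold by Freedman's theorem \cite{Fr}. Those of part (II) have ample canonical class, and carry K\"ahler--Einstein metrics by the theorem of Aubin and Yau \cite{Yau}.
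\end{pf}

\end{document}
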